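\documentclass[reqno,tbtags]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{definition}[theorem]{Definition}

\def\op{\operatorname}
\def\subhead{\smallskip\noindent\textbf}

\begin{document}

\title[The Laplacian absolute and frequencies of loops]{The Laplacian absolute of a finitely generated group and frequencies of loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The article gives a short elementary proof of the theorem of Vershik and Malyutin that identifies the Laplacian absolute of a finitely generated group with the set of normalized minimal positive eigenfunctions of the Laplace operator. The group and the finite collection of generators are arbitrary. The decomposition of a central measure into ergodic components, on which the earlier proofs rest, is replaced by the law of large numbers for Bernoulli trials, applied to the occurrences of one loop in a random path.

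We also give direct proofs, again with no integral representations, of two other results of the same authors: the Laplacian absolute is preserved under extensions by totally distorted subgroups with finite conjugacy classes, and degenerate central measures live on paths without cycles.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the absolute of a group with a fixed finite collection of generators. Infinite paths in the Cayley graph that start at the identity form a compactum. A measure on it is called central if the probability of an initial segment depends only on the length and the endpoint of that segment. The absolute is the set of ergodic central measures, and its Laplacian part consists of those that give every initial segment positive probability.

The main theorem of A.~M.~Vershik and A.~V.~Malyutin \cite[Theorem~3.4]{VM} translates this notion into the language of potential theory. It says that positive eigenfunctions of the Laplace operator, taken up to a factor, correspond to time-homogeneous nondegenerate central measures, and that the minimal eigenfunctions correspond to the points of the Laplacian absolute. Our purpose is to give a simpler proof of this theorem in its full generality.

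That an ergodic measure comes from an eigenfunction is an instance of a classical principle: an extreme solution is proportional to any translate of itself that it dominates. The principle is familiar from the Choquet--Deny theorem~\cite{CD60}. Separation of variables in minimal solutions was established by Molchanov~\cite{Mol67} for products of Markov chains and by Kor\'anyi and Taylor~\cite{KT85} for the heat equation.

The difficulty lies in the converse. Minimality compares a function only with eigenfunctions \textit{having the same eigenvalue}, while ergodicity compares a measure with \textit{all} central measures. In~\cite{VM}, the measure of a minimal eigenfunction is decomposed into ergodic components. The degenerate components are excluded by a separate structure theorem. The nondegenerate ones are shown to be homogeneous, and those with a wrong eigenvalue are then excluded by comparing exponentials. Both the structure theorem and the homogeneity lemma appeal to the theory of periods of Markov chains. Recently, Dor-On, Gekhtman, and Prudnikov~\cite{DGP26} described the minimal space-time Martin boundary of a lazy finitely supported random walk. Their theorem includes the correspondence between minimal eigenfunctions and ergodic measures when the identity is one of the generators. They too obtain the converse from an integral representation, namely the Martin--Poisson representation for the space-time chain.

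We do not decompose the measure. Fix a loop, that is, a word representing the identity, and cut a random path into blocks of the same length as the loop. For the measure of an eigenfunction, the blocks coincide with the loop independently of each other, with a probability determined by the eigenvalue. Thus \textit{the eigenvalue can be read off from the frequency of the loop}, and every dominated measure sees the same frequency. If the dominated measure is central, then the loop can be moved from any block to the beginning of the path, and this forces the measure to come from an eigenfunction with the same eigenvalue. The only outside fact needed is the formula for the variance of a sum of Bernoulli trials.

Moving an event far away in order to make it independent is an old device from the theory of exchangeable sequences (de Finetti; Hewitt and Savage~\cite{HS55}). The resulting Lemma~\ref{lem:frequency} is also related to the comparison of tail and invariant $\sigma$-algebras by zero-two laws~\cite{Der76}, and to the results on commuting Markov kernels obtained in~\cite{HHS26} by martingale convergence. None of these results is used below.

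The plan of the paper is this.

Section~2 fixes the definitions, in the language of words.

Section~3 contains the complete proof of the main theorem (Theorem~\ref{th:main}). It does not depend on the later sections.

In Section~4 we reprove the theorem on extensions \cite[Theorem~4.2]{VM}, which generalizes Margulis' theorem on nilpotent groups~\cite{Mar66}. The proofs in \cite{Mar66} and \cite{VM}, as well as the recent treatment of nilpotent actions in~\cite{Ri23}, deal with minimal functions first and then apply Choquet's theorem. We treat all positive eigenfunctions at once, by squaring one operator.

In Section~5 the theorem on degenerate measures \cite[Theorem~5.1]{VM}, which is no longer needed for the main result, is obtained by counting loops.

Section~6 illustrates the results on the group of integers.

\section{Basic definitions}

\subhead{2.1. The dynamic graph, words, and loops.}
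Throughout, $G$ is a group and $S$ is a finite subset that generates $G$ as a semigroup. We assume neither that $S=S^{-1}$ nor that $1_G\in S$. The vertices of the \textit{dynamic graph} $\op{D}(G,S)$ are the pairs $(g,n)$ such that $g$ is a product of $n\ge0$ elements of~$S$. Its edges go from $(g,n)$ to $(gs,n+1)$, $s\in S$.

We identify paths starting at $(1_G,0)$ with words in the alphabet~$S$, so the space of infinite paths is~$S^\infty$. A finite word $w$ has a length $|w|$ and a \textit{value} $\bar w\in G$, the product of its letters, and it leads to the vertex $(\bar w,|w|)$. A \textit{loop} is a nonempty word with value~$1_G$. Each element of $G$ is the value of a nonempty word; in particular, each word can be extended to a loop.

\subhead{2.2. Central measures and the Laplacian absolute.}
Let $[w]\subset S^\infty$ be the cylinder of infinite words beginning with~$w$, and write $\mu(w)$ for $\mu([w])$. In this way finite Borel measures on $S^\infty$ are identified with nonnegative functions on finite words such that
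\begin{equation}\label{eq:add}
\mu(w)=\sum_{s\in S}\mu(ws).
\end{equation}
The inequality $\mu\le\nu$ holds for two measures if and only if it holds for these functions.

A finite measure $\mu$ is \textit{central} if $\mu(u)=\mu(v)$ whenever $u$ and $v$ have the same length and the same value. For such a measure,
\begin{equation}\label{eq:move}
\mu(wz)=\mu(zw)\qquad\text{for every word $w$ and every loop $z$.}
\end{equation}
A measure is \textit{nondegenerate} if it is positive on all words, and \textit{degenerate} otherwise.

A central probability measure $\nu$ is \textit{ergodic} if it is an extreme point of the convex set of central probability measures. Equivalently, every central measure $\mu\le\nu$ is a multiple of~$\nu$ (write $\nu=\mu+(\nu-\mu)$ and normalize the summands). The ergodic central measures form the \textit{absolute} of $(G,S)$, and the nondegenerate ones among them form the \textit{Laplacian absolute}.

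\subhead{2.3. Eigenfunctions of the Laplace operator.}
The \textit{Laplace operator} is given by $(\Delta_Sf)(g)=|S|^{-1}\sum_{s\in S}f(gs)$. For $A>0$, let $\mathcal H_A$ be the cone of functions $f\colon G\to[0,\infty)$ such that
\begin{equation}\label{eq:eigen}
f(g)=A\sum_{s\in S}f(gs)\qquad\text{for all $g\in G$.}
\end{equation}
Its nonzero elements are the nonnegative eigenfunctions with eigenvalue $(A|S|)^{-1}$, so every positive eigenfunction lies in exactly one of these cones. A positive function $f\in\mathcal H_A$ is \textit{minimal} if every $h\in\mathcal H_A$ with $h\le f$ is a multiple of~$f$.

\section{Homogeneous measures, frequencies of loops, and the Laplacian absolute}

In this section we prove the main theorem. We first recall the correspondence to which it refers.

\begin{definition}
A probability measure on $S^\infty$ is \textit{homogeneous} if the values of the initial segments of a random word form a Markov chain on $G$ whose transition probabilities are independent of time. For a positive function $f$ on~$G$, let $\mathcal D(f)$ be the homogeneous measure with transition probabilities
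$$
p(g,gs)=f(gs)\bigg/\sum_{t\in S}f(gt),\qquad g\in G,\ s\in S.
$$
\end{definition}

\begin{theorem}[Vershik and Malyutin]\label{th:main}
{\rm1.} The mapping $\mathcal D$ is a bijection from the minimal positive eigenfunctions of~$\Delta_S$, taken up to proportionality, onto the Laplacian absolute of $(G,S)$.

{\rm2.} The mapping $\mathcal D$ is a bijection from all positive eigenfunctions of~$\Delta_S$, taken up to proportionality, onto the set of homogeneous nondegenerate central probability measures.
\end{theorem}

For $f\in\mathcal H_A$, put
$$
\mu_f(w):=A^{|w|}f(\bar w),\qquad\text{and let}\qquad
\mathcal C_A:=\{\mu_f: f\in\mathcal H_A\}.
$$
Condition~\eqref{eq:add} for a function of the form $A^{|w|}f(\bar w)$ is exactly equation~\eqref{eq:eigen}, so $\mu_f$ is a central measure. Its total mass is $f(1_G)$. If $f$ is positive, then $p(g,gs)=Af(gs)/f(g)$, and multiplying these probabilities along a path gives
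\begin{equation}\label{eq:D}
\mathcal D(f)=\mu_f/f(1_G).
\end{equation}
As in~\cite{VM}, we call $A$ the \textit{characteristic}. The proof of the theorem uses three lemmas about the cones~$\mathcal C_A$.

\begin{lemma}[loop criterion]\label{lem:criterion}
A central measure $\mu$ belongs to $\mathcal C_A$ if and only if $\mu(zw)=A^{|z|}\mu(w)$ for every loop $z$ and every word~$w$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Suppose that it holds, and let $\bar u=\bar v$. Choose a nonempty word $t$ with value~$\bar u^{-1}$. Then $ut$ and $vt$ are loops, and the words $utv$ and $vtu$ have the same length and value. Hence
$$
A^{|u|+|t|}\mu(v)=\mu(utv)=\mu(vtu)=A^{|v|+|t|}\mu(u).
$$
Thus $A^{-|u|}\mu(u)$ depends only on~$\bar u$. Denote it by $f(\bar u)$; then $f\in\mathcal H_A$ by~\eqref{eq:add}, and $\mu=\mu_f$.
\end{proof}

The two ingredients of the next proof, domination and comparison of powers of loops, are taken from \cite[Lemmas~3.2 and~3.5]{VM}.

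\begin{lemma}[on the characteristic]\label{lem:char}
Let $\nu$ be a nondegenerate central probability measure. If $\nu$ is homogeneous or ergodic, then $\nu\in\mathcal C_A$ for some $A>0$.
\end{lemma}

\begin{proof}
In both cases,
\begin{equation}\label{eq:mult}
\nu(zw)=\nu(z)\nu(w)\qquad\text{for every loop $z$ and every word $w$.}
\end{equation}
Indeed, a homogeneous chain starts afresh when it returns to~$1_G$. In the ergodic case, note that $w\mapsto\nu(zw)$ is a central measure of mass~$\nu(z)$, and that $\nu(zw)=\nu(wz)\le\nu(w)$ by~\eqref{eq:move}. Hence this measure equals~$\nu(z)\nu$.

For any loops $y$ and~$z$, the loops $y^{|z|}$ and $z^{|y|}$ have equal lengths, so \eqref{eq:mult} gives $\nu(y)^{|z|}=\nu(z)^{|y|}$. Therefore the positive number $A:=\nu(z)^{1/|z|}$ is the same for all loops~$z$, and \eqref{eq:mult} is the condition of Lemma~\ref{lem:criterion}.
\end{proof}

The third lemma takes the place of the ergodic decomposition.

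\begin{lemma}[frequency lemma]\label{lem:frequency}
Let $\nu\in\mathcal C_A$ be a probability measure. Then every central measure $\mu\le\nu$ belongs to~$\mathcal C_A$.
\end{lemma}

\begin{proof}
Fix a loop $z$ and a word~$w$, and put $a:=A^{|z|}$. Given an infinite word, skip its first $|w|$ letters and cut the rest into consecutive blocks of length~$|z|$. Let $X_j=1$ if the $j$th block is~$z$, and $X_j=0$ otherwise.

Since $\nu\in\mathcal C_A$, we have $\nu(uz)=a\nu(u)$ for every word~$u$. That is, whatever letters precede a block, it equals $z$ with probability~$a$. So with respect to~$\nu$, the variables $X_1,X_2,\dots$ are independent Bernoulli trials with success probability~$a$.

As for~$\mu$, let $v$ run over the words of length $(j-1)|z|$. By \eqref{eq:move} and~\eqref{eq:add},
\begin{equation}\label{eq:block}
\int_{[w]}X_j\,d\mu=\sum_v\mu(wvz)=\sum_v\mu(zwv)=\mu(zw)\qquad\text{for every $j$.}
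\end{equation}
Consider the frequency $F_n:=(X_1+\dots+X_n)/n$. Using \eqref{eq:block}, the assumption $\mu\le\nu$, and the Cauchy--Schwarz inequality, we get
$$
|\mu(zw)-a\mu(w)|=\bigg|\int_{[w]}(F_n-a)\,d\mu\bigg|
\le\int|F_n-a|\,d\nu\le\sqrt{\frac{a(1-a)}{n}}.
$$
Since $n$ is arbitrary, $\mu(zw)=a\mu(w)$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{proof}[Proof of Claim~2 of Theorem~\ref{th:main}]
Normalize positive eigenfunctions by $f(1_G)=1$. By~\eqref{eq:D}, the homogeneous measure $\mathcal D(f)$ equals~$\mu_f$, so it is central and nondegenerate. It determines~$A$, because $\mu_f(z)=A^{|z|}$ for a loop~$z$, and hence it determines~$f$. Conversely, by Lemma~\ref{lem:char} every homogeneous nondegenerate central probability measure has the form~$\mu_f$. Here $f>0$ by nondegeneracy, and $f(1_G)=1$ because the total mass is~$1$.
\end{proof}

\begin{proof}[Proof of Claim~1 of Theorem~\ref{th:main}]
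By Lemma~\ref{lem:char}, every point of the Laplacian absolute also has the form $\mu_f$ with $f\in\mathcal H_A$ positive and $f(1_G)=1$. For any such~$f$, Lemma~\ref{lem:frequency} shows that the central measures dominated by $\mu_f$ are precisely the measures $\mu_h$ with $h\in\mathcal H_A$ and $h\le f$. The measure $\mu_h$ is a multiple of $\mu_f$ exactly when $h$ is a multiple of~$f$. Thus $\mu_f$ is ergodic if and only if $f$ is minimal, and the bijection of Claim~2 restricts to the required one.
\end{proof}

\begin{remarks}
1 (on periodicity). The lengths of the loops may have a common divisor greater than~$1$. This case needs no separate treatment: to compare two words $u$ and $v$ with the same value, we pass to $utv$ and~$vtu$, whose lengths are automatically equal.

2 (on weights). Suppose that the generators carry weights $q(s)>0$, and let $q(w)$ be the product of the weights of the letters of~$w$. Centrality then means that $\mu(w)/q(w)$ depends only on $(\bar w,|w|)$. Since $q(w)$ does not depend on the order of the letters, the same proof works with $q(s)f(gs)$ in place of $f(gs)$ and $q(w)A^{|w|}$ in place of~$A^{|w|}$; in Lemma~\ref{lem:char} one takes $A=(\nu(z)/q(z))^{1/|z|}$.
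\end{remarks}

\section{The Laplacian absolute and extensions by distorted subgroups}

In this section we prove the theorem of~\cite{VM} on extensions and its corollary for nilpotent groups. Let $\|g\|$ denote the least length of a word with value~$g$, so that $\|gh\|\le\|g\|+\|h\|$.

\begin{definition}
A subgroup $K$ of $G$ is \textit{totally distorted} if $\|g^n\|=o(n)$ as $n\to\infty$ for every $g\in K$.
\end{definition}

This is one of the two equivalent forms of the definition in~\cite{VM}. It does not depend on~$S$, because a change of generators changes lengths by a bounded factor.

\begin{theorem}[Vershik and Malyutin]\label{th:ext}
Let $K$ be a totally distorted normal subgroup of $G$ whose elements have finite conjugacy classes in~$G$. Suppose that the quotient map $\phi\colon G\to G/K$ is injective on~$S$, and use it to identify the path spaces $S^\infty$ and~$\phi(S)^\infty$. Then the Laplacian absolutes of $(G,S)$ and $(G/K,\phi(S))$ coincide.
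\end{theorem}

As in~\cite{VM}, the theorem reduces to the invariance of eigenfunctions under~$K$, and the starting point is Harnack's inequality. We then argue with best constants instead of extreme points. The squaring step is modelled on the identity $\|T^2\|=\|T\|^2$ from the theory of ordered algebras (cf.~\cite{Ka51}).

\begin{lemma}\label{lem:invariant}
Let $K$ be a totally distorted subgroup of $G$ whose elements have finite conjugacy classes in~$G$. Then $f(gx)=f(x)$ for all $A>0$, $f\in\mathcal H_A$, $g\in K$, and $x\in G$.
\end{lemma}

\begin{proof}
We may assume that $\mathcal H_A\ne\{0\}$. Put $M:=\max(1,A^{-1})$. By~\eqref{eq:eigen}, every $f\in\mathcal H_A$ satisfies $f(xs)\le Mf(x)$ for $s\in S$, and hence $f(xy)\le M^{\|y\|}f(x)$ for all $x,y\in G$.

Fix $g\in K$, and let $x_1^{-1}gx_1,\dots,x_r^{-1}gx_r$ be all its conjugates. Then
$$
L_n:=\max_{x\in G}\|x^{-1}g^nx\|=\max_{i\le r}\|x_i^{-1}g^nx_i\|\le\|g^n\|+O(1)=o(n).
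$$
The operator $(Tf)(x):=f(gx)$ maps $\mathcal H_A$ into itself. Since $g^nx=x\cdot x^{-1}g^nx$, we have $T^nf\le M^{L_n}f$ for $f\in\mathcal H_A$. Let $c_n$ be the least constant such that $T^nf\le c_nf$ for \textit{all} $f\in\mathcal H_A$. Then $0<c_n\le M^{L_n}$.

The operator $c_nI-T^n$ maps $\mathcal H_A$ into itself, and therefore so does its square. Expanding the inequality $(c_nI-T^n)^2f\ge0$, we obtain
$$
2c_nT^nf\le c_n^2f+T^{2n}f\le(c_n^2+c_{2n})f\qquad\text{for all $f\in\mathcal H_A$.}
$$
Since $c_n$ is the least constant, $2c_n^2\le c_n^2+c_{2n}$, that is, $c_n^2\le c_{2n}$. Letting $n$ run over the powers of~$2$, we get $c_1\le c_n^{1/n}\le M^{L_n/n}\to1$. So $f(gx)\le f(x)$ for all $f\in\mathcal H_A$ and $x\in G$. The same conclusion for $g^{-1}$ gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ext}]
A function $h$ on $G/K$ satisfies \eqref{eq:eigen} for $\phi(S)$ if and only if $h\circ\phi$ satisfies it for~$S$. By Lemma~\ref{lem:invariant}, the map $h\mapsto h\circ\phi$ is therefore a bijection between the cones $\mathcal H_A$ of the two groups. Both it and its inverse preserve order, positivity, and proportionality, and hence minimality. Since $\mu_{h\circ\phi}=\mu_h$, it remains to apply Claim~1 of Theorem~\ref{th:main}.
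\end{proof}

For completeness, we repeat the deduction of \cite[Corollary~4.4]{VM}.

\begin{corollary}
If $G$ is nilpotent and the abelianization map $\phi\colon G\to\op{Ab}(G)$ is injective on~$S$, then the Laplacian absolutes of $(G,S)$ and $(\op{Ab}(G),\phi(S))$ coincide.
\end{corollary}

\begin{proof}
Suppose that $G$ is not Abelian, and let $K\subset[G,G]$ be the last nontrivial term of its lower central series. Then $K$ is central, and each of its elements is a product of central commutators. For such a commutator $c=[x,y]$ we have $c^{m^2}=[x^m,y^m]$. Writing $n=m^2+r$ with $0\le r\le2m$, we get $\|c^n\|=O(\sqrt n)$. This bound passes to products of commuting elements, so $K$ is totally distorted. Apply Theorem~\ref{th:ext} to $G\to G/K$ and use induction on the nilpotency class.
\end{proof}

\section{The degenerate part of the absolute and loops}

In this section we apply formula~\eqref{eq:block}, whose proof used only centrality, to degenerate measures. Note that the projection of a path to the Cayley graph contains a cycle exactly when the corresponding word begins with $uz$ for some word $u$ and some loop~$z$.

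\begin{theorem}[Vershik and Malyutin]\label{th:degenerate}
If $\nu$ is a degenerate central probability measure, then the projection of $\nu$-almost every path to the Cayley graph has no cycles.
\end{theorem}

\begin{proof}
Take a word of measure zero, extend it to a loop~$y$, and put $k:=|y|$. For any loop~$z$, centrality gives $\nu(z^k)=\nu(y^{|z|})\le\nu(y)=0$.

Cut words into consecutive blocks of length~$|z|$, and let $X_j$ be the indicator of the event that the $j$th block is~$z$. If $k$ blocks of a finite word are equal to~$z$, then moving them to the front changes neither the length nor the value, so the word has measure at most $\nu(z^k)=0$. Hence $X_1+\dots+X_n<k$ almost surely. Integrating and using \eqref{eq:block} with $w$ empty, we get $n\nu(z)\le k$ for all~$n$. Thus $\nu(z)=0$, and $\nu(uz)=\nu(zu)\le\nu(z)=0$ for every word~$u$. There are only countably many pairs $(u,z)$, and the theorem follows.
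\end{proof}

\section{An example: the absolute of the group of integers}

Let $G=\mathbb Z$ and $S=\{+1,-1\}$, so that the central measures are the exchangeable measures on sequences of signs. Equation~\eqref{eq:eigen} reads $f(x)=A(f(x+1)+f(x-1))$. For $A>1/2$ its only nonnegative solution is zero. For $A=\sqrt{p(1-p)}$ with $0<p<1$, the cone $\mathcal H_A$ is generated by $f_p$ and~$f_{1-p}$, where $f_p(x)=(p/(1-p))^{x/2}$. The measure $\mu_{f_p}$ is the Bernoulli measure~$\beta_p$ in which the letter $+1$ has probability~$p$.

By Theorem~\ref{th:main}, the Laplacian absolute is $\{\beta_p:0<p<1\}$. By Theorem~\ref{th:degenerate}, the degenerate part consists of the point masses $\beta_0$ and $\beta_1$ at the two constant words. This is de Finetti's list of the ergodic exchangeable measures. The loop $(+1)(-1)$ has frequency $A^2=p(1-p)$ with respect to~$\beta_p$. The homogeneous nondegenerate central probability measures are the mixtures of $\beta_p$ and~$\beta_{1-p}$, that is, of the ergodic measures that share one positive value of this frequency.

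\renewcommand{\refname}{{\normalsize\sc References}}

\end{document}
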